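\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\oU}{\mathscr U}
\newcommand{\oV}{\mathscr V}
\newcommand{\oW}{\mathscr W}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wrt}{\,\mathrm d}
\newcommand{\sk}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A short proof of the trilinear embedding]{A short proof of the trilinear embedding for divergence-form operators with complex coefficients}
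\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J15; Secondary 42B25, 47D06}

\begin{abstract}
We give a short, self-contained proof of the dimension-free trilinear embedding of Carbonaro, Dragi\v{c}evi\'c, Kova\v{c} and \v{S}kreb. Their Bellman function is replaced by one Caccioppoli-type inequality on level sets, which is then integrated over the levels. The argument treats all open sets at once and uses the semigroups only on $L^2$. It also weakens the ellipticity hypotheses: the three matrices need only be $p$-, $q$- and $r$-elliptic, respectively. When different boundary conditions are combined on an irregular set, we require them to be compatible. An example shows that the embedding is false if this requirement is omitted.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Throughout the paper, $\Omega$ is an open subset of $\R^d$, with no regularity assumed. We call a measurable function $A:\Omega\to\CC^{d\times d}$ \emph{elliptic}, and write $A\in\cA(\Omega)$, if for some $\lambda,\Lambda>0$ and almost every $x\in\Omega$,
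\[
\Re\sk{A(x)\xi}{\xi}\geq\lambda|\xi|^2,
\qquad
|\sk{A(x)\xi}{\zeta}|\leq\Lambda|\xi||\zeta|,
\qquad \forall\xi,\zeta\in\CC^d.
\]
Here $\sk{\xi}{\zeta}=\sum_j\xi_j\bar\zeta_j$. The optimal constants are denoted by $\lambda(A)$ and $\Lambda(A)$.

\subsection{The $p$-ellipticity condition}
For $p\in(1,\infty)$, Carbonaro and Dragi\v{c}evi\'c \cite{CD1} call $A\in\cA(\Omega)$ \emph{$p$-elliptic} when the number
\[
\Delta_p(A):=\essinf_{x\in\Omega}\min_{|\xi|=1}\Re\sk{A(x)\xi}{\xi+|1-2/p|\bar\xi}
\]
is positive. Dindo\v{s} and Pipher \cite{DP} found this condition independently, and a non-strict version goes back to Cialdea and Maz'ya \cite{CM}. Replacing $\xi$ by $e^{i\theta}\xi$ and minimizing over $\theta$ gives
\begin{equation}\label{eq:Delta}
\Delta_p(A)=\essinf_{x\in\Omega}\min_{|\xi|=1}
\Big(\Re\sk{A(x)\xi}{\xi}-|1-2/p|\,\big|\sk{A(x)\xi}{\bar\xi}\big|\Big).
\end{equation}
Thus $\Delta_p(A)\leq\lambda(A)\leq\Lambda(A)$, and $\Delta_p(A)$ is a nonincreasing function of $|1-2/p|$.

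\subsection{Divergence-form operators and boundary conditions}
By a \emph{form domain} we mean a space $\oU$ of one of the following types:
\begin{enumerate}[(a)]
\item $H^1_0(\Omega)$ (Dirichlet conditions);
\item $H^1(\Omega)$ (Neumann conditions);
\item the $H^1(\Omega)$-closure of $C_c^\infty(\R^d\setminus\Gamma)|_\Omega$, for a closed, possibly empty, set $\Gamma\subseteq\partial\Omega$ (mixed conditions).
\end{enumerate}
Let $L_{A,\oU}$ be the operator on $L^2(\Omega)$ associated with the form $\int_\Omega\sk{A\nabla\varphi}{\nabla\psi}$ on $\oU$. Its domain $\mathcal D(L_{A,\oU})$ is contained in $\oU$, and
\begin{equation}\label{eq:parts}
\int_\Omega (L_{A,\oU}\varphi)\,\bar\psi=\int_\Omega\sk{A\nabla\varphi}{\nabla\psi},
\qquad\forall\varphi\in\mathcal D(L_{A,\oU}),\ \psi\in\oU.
\end{equation}
We write $T_t^{A,\oU}=\exp(-tL_{A,\oU})$.

Several form domains are called \emph{compatible} if each is of type (a) or (b), or if each is of type (a) or (c). This is automatic when the spaces coincide. It is also automatic when $C_c^\infty(\R^d)|_\Omega$ is dense in $H^1(\Omega)$, since (b) is then a case of (c). This happens, for instance, if $\Omega$ is $\R^d$ or a bounded Lipschitz domain.

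\subsection{Trilinear embedding}
We prove the theorem of Carbonaro, Dragi\v{c}evi\'c, Kova\v{c} and \v{S}kreb \cite[Theorem 1.1]{CDKS} in the following form.

\begin{theorem}\label{t:main}
Let $\Omega\subseteq\R^d$ be open, let $\oU,\oV,\oW$ be compatible form domains, and let $p,q,r\in(1,\infty)$ satisfy $1/p+1/q+1/r=1$. Assume that $A$ is $p$-elliptic, $B$ is $q$-elliptic and $C$ is $r$-elliptic. Then
\begin{equation}\label{eq:main}
\int_0^\infty\!\!\int_\Omega
\big|\nabla T_t^{A,\oU}f\big|\,\big|\nabla T_t^{B,\oV}g\big|\,\big|T_t^{C,\oW}h\big|\wrt x\wrt t
\leq
\frac{K\,\|f\|_p\|g\|_q\|h\|_r}{\Delta_p(A)^{1/p}\Delta_q(B)^{1/q}\Delta_r(C)^{1/r}}
\end{equation}
whenever $f\in(L^p\cap L^2)(\Omega)$, $g\in(L^q\cap L^2)(\Omega)$ and $h\in(L^r\cap L^2)(\Omega)$.

The constant $K$ depends only on $p,q,r$, a positive lower bound for $\lambda(A),\lambda(B)$, and an upper bound for $\Lambda(A),\Lambda(B),\Lambda(C)$.
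\end{theorem}

\begin{remark}
Both sets of ellipticity hypotheses in \cite{CDKS} imply ours.
\begin{itemize}
\item For general $\Omega$, that paper takes $A,B,C$ to be $m$-elliptic, where $m=\max\{p,q,r\}$. Each $s\in\{p,q,r\}$ satisfies $1/m\leq 1/s\leq 1-1/m$, so $\Delta_s\geq\Delta_m$ by \eqref{eq:Delta}.
\item For $\Omega=\R^d$, it imposes conditions labelled $(\star)$. These consist of our hypotheses together with $(1+p/q)$-ellipticity of $A$ and $(1+q/p)$-ellipticity of $B$.
\end{itemize}
So $(\star)$ suffices on every open set, as suggested in \cite[Remark 1.4]{CDKS}, and its two additional requirements can be dropped. For example, when $(p,q,r)=(6,2,3)$ we allow any elliptic $B$, whereas $(\star)$ asks for a $4$-elliptic one.

Note also that if $C$ is replaced by $\delta C$ with $0<\delta\leq1$, the bound in \eqref{eq:main} grows by the factor $\delta^{-1/r}$. This is the refinement used in \cite{CDKS} for the Kato--Ponce inequality.
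\end{remark}

The statement in \cite{CDKS} does not mention compatibility, and the proof there is written out for $\oU=\oV=\oW$. Poggio \cite{P} pointed out that such an assumption is needed in the proofs of the bilinear embedding. Our definition is his Assumption BE for the spaces (a)--(c); see also \cite{MP}. In the trilinear case the statement itself fails without it.

\begin{proposition}\label{p:example}
Let $p,q,r$ be as in Theorem \ref{t:main}. There exist a bounded open set $\Omega\subset\R^2$, matrices $A,B,C$ that are $s$-elliptic for all $s\in(1,\infty)$, form domains $\oU=\oV$ of type {\rm(c)} and $\oW$ of type {\rm(b)}, and functions $f=g\in L^\infty(\Omega)$ and $h\in(L^r\cap L^2)(\Omega)$ for which the left-hand side of \eqref{eq:main} is infinite.
\end{proposition}

We do not classify the incompatible triples for which \eqref{eq:main} still holds.

\subsection{Earlier work. Bellman functions versus level sets}
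The proof in \cite{CDKS} follows the Bellman-heat method of Petermichl--Volberg \cite{PV} and Nazarov--Volberg \cite{NV}, which had given the bilinear embedding for complex coefficients in \cite{CD1,CD2}. It starts from a function of three variables due to Kova\v{c} and \v{S}kreb \cite{KS}, defined piecewise on six regions, and checks its convexity with respect to $(A,B,C)$ region by region. To justify integration by parts, one then smooths the function and the coefficients if $\Omega=\R^d$, and makes four successive approximations of the function otherwise. The latter case also relies on the analyticity of the semigroups on $L^p$.

Morelato and Poggio \cite{MP} have recently simplified the approximation step in the bilinear setting. They use a scheme from Poggio's thesis, designed with a view to relaxing the trilinear hypotheses, and indicate that it can be adapted to that setting. This route still needs the Bellman function and its convexity.

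Our argument needs no convexity in more than one complex variable. The $p$-ellipticity condition enters only through the energy estimate for a single flow $u=T^{A,\oU}_tf$,
\[
\iint|u|^{p-2}|\nabla u|^2\lesssim\|f\|_p^p .
\]
Two flows $u,v$ are then coupled through one smooth, compactly supported function, for which integration by parts is immediate. This bounds the integral of $|\nabla u|^2$ over the set where $|v|\sim1$, up to error terms. We do not absorb these errors pointwise. After rescaling and integrating over all levels, they become the energies of $u$ and $v$, which are already under control. The three flows meet only in a final use of $2xy\leq x^2+y^2$.

Several ingredients are familiar. Energy estimates obtained by testing with a truncation of $|u|^{p-2}u$ are standard; for complex coefficients see \cite{CM,DP,E,EHRT}. The use of functions with bounded second derivatives on irregular sets comes from \cite{CD2}, and Lemma \ref{l:test} is a variant of \cite[Lemma 4]{E} and \cite[Lemma 19]{CD2}. Our coupling function can be seen as a single-scale piece of the term $|u|^2|v|^{2-q}$ in the Nazarov--Treil function \cite{NT}, or of the similar terms in \cite{KS}. Integrating a localized $L^2$ estimate over levels is a classical device for square functions \cite{BG,FS}. None of the results of these papers is assumed below.

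\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{s:prelim} fixes notation and justifies the integration by parts.
\item Section \ref{s:power} proves the energy estimate for one flow.
\item Section \ref{s:level} proves the level-set inequality for two flows and integrates it.
\item Section \ref{s:proof} deduces Theorem \ref{t:main}.
\item Section \ref{s:example}, which is independent of the rest, proves Proposition \ref{p:example}.
\end{itemize}

\section{Notation and preliminaries}\label{s:prelim}

The symbol $\iint$ denotes integration over $\Omega\times(0,\infty)$, or over the indicated subset of it. Smoothness on $\CC^N$ is meant in the real sense. For a real function $a$ of $z=x+iy$ we write its gradient as the complex number $Da=\partial_xa+i\partial_ya$. For a real function $\Phi$ on $\CC^2$, the gradients in the two variables are $D_1\Phi$ and $D_2\Phi$.

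\subsection{Standard facts}
We take for granted the following textbook material.

\smallskip
\emph{Sobolev functions} (see \cite[Section 7.4]{GT}). If $\varphi\in H^1(\Omega)$, then $\nabla\varphi=0$ a.e. on $\{\varphi=0\}$. If $\Theta:\CC^N\to\CC$ is smooth, has bounded real differential $\Theta'$ and vanishes at $0$, then for $U\in H^1(\Omega)^N$ we have $\Theta(U)\in H^1(\Omega)$ and $\partial_k[\Theta(U)]=\Theta'(U)\partial_kU$. In particular, $|\nabla[\Theta(U)]|\leq\|\Theta'(U)\||\nabla U|$, with no dimensional factor. The map $U\mapsto\Theta(U)$ is continuous in $H^1$, as one sees from the chain rule by dominated convergence along a.e. convergent subsequences.

\smallskip
\emph{Semigroups} (see \cite[Chapters 1 and 4]{O}). The semigroup $(T_t^{A,\oU})_{t\geq0}$ is strongly continuous and analytic on $L^2(\Omega)$. So for $f\in L^2(\Omega)$, the flow $u(t)=T_t^{A,\oU}f$ lies in $C([0,\infty);L^2)\cap C^1((0,\infty);L^2)$, and $u(t)\in\mathcal D(L_{A,\oU})$ with $u'(t)=-L_{A,\oU}u(t)$ for $t>0$.

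\smallskip
By \eqref{eq:parts} and ellipticity, $u$ is continuous from $(0,\infty)$ to $H^1(\Omega)$. We may therefore regard $u$ and its spatial gradient $\nabla u$ as measurable functions of $(x,t)$. Differentiating $\|u(t)\|_2^2$ gives
\begin{equation}\label{eq:L2}
2\lambda(A)\iint|\nabla u|^2\leq\|f\|_2^2 .
\end{equation}

\subsection{Integration by parts}
The next lemma is the only reason for assuming compatibility.

\begin{lemma}\label{l:test}
Let $\oU,\oV$ be compatible. Let $\Theta:\CC^2\to\CC$ be smooth, with bounded first derivatives and $\Theta(0,\cdot)=0$. Then $\Theta(\varphi,\psi)\in\oU$ for all $\varphi\in\oU$ and $\psi\in\oV$.
\end{lemma}

\begin{proof}
We know that $\Theta(\varphi,\psi)\in H^1(\Omega)$, which settles the case of $\oU$ of type (b). In the other cases it suffices, by continuity, to take $\varphi$ and $\psi$ in dense subsets of $\oU$ and $\oV$.

If $\oU$ is of type (a), take $\varphi\in C_c^\infty(\Omega)$. Then $\Theta(\varphi,\psi)$ has compact support in $\Omega$, so it lies in $H^1_0(\Omega)$.

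In the remaining case $\oU$ is of type (c) and $\oV$ is of type (a) or (c). We may then take $\varphi\in C_c^\infty(\R^d\setminus\Gamma)$ and $\psi\in C_c^\infty(\R^d)$, which gives $\Theta(\varphi,\psi)\in C_c^\infty(\R^d\setminus\Gamma)$.
\end{proof}

\begin{lemma}\label{l:flow}
Let $\oU,\oV$ be compatible, $A,B\in\cA(\Omega)$ and $f,g\in L^2(\Omega)$. Put $u=T_t^{A,\oU}f$ and $v=T_t^{B,\oV}g$. Let $\Phi:\CC^2\to[0,\infty)$ be smooth and radial in each variable, with bounded second derivatives and $\Phi(0,0)=0$. Then
\[
H_\Phi:=\Re\sk{A\nabla u}{\nabla[D_1\Phi(u,v)]}+\Re\sk{B\nabla v}{\nabla[D_2\Phi(u,v)]}
\]
is integrable on $\Omega\times(0,\infty)$, and
\[
\iint H_\Phi\leq\int_\Omega\Phi(f,g).
\]
\end{lemma}

\begin{proof}
Integrability follows from the chain rule and \eqref{eq:L2}. Since $\Phi$ is radial in each variable, $D_1\Phi(0,\cdot)=D_2\Phi(\cdot,0)=0$. Hence Lemma \ref{l:test} gives $D_1\Phi(u,v)\in\oU$ and $D_2\Phi(u,v)\in\oV$ for each $t>0$.

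By Taylor's formula, uniformly in $z,\zeta\in\CC^2$,
\[
\Phi(z+\zeta)=\Phi(z)+\Re\big(\zeta_1\overline{D_1\Phi(z)}+\zeta_2\overline{D_2\Phi(z)}\big)+O(|\zeta|^2).
\]
So $(\varphi,\psi)\mapsto\int_\Omega\Phi(\varphi,\psi)$ is finite and continuously differentiable on $L^2\times L^2$. Therefore $E(t):=\int_\Omega\Phi(u(t),v(t))$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and by \eqref{eq:parts},
\[
-E'(t)=\Re\int_\Omega\Big((L_{A,\oU}u)\overline{D_1\Phi(u,v)}+(L_{B,\oV}v)\overline{D_2\Phi(u,v)}\Big)=\int_\Omega H_\Phi .
\]
Integrate in $t$ and use $E\geq0$.
\end{proof}

\section{Power functions}\label{s:power}

For $s\in(1,\infty)$ define the \emph{$s$-energy} of a flow $u$ by
\[
\cE_s(u):=\iint_{\{u\neq0\}}|u|^{s-2}|\nabla u|^2 .
\]

\begin{proposition}\label{p:energy}
If $A$ is $s$-elliptic, $f\in(L^s\cap L^2)(\Omega)$ and $u=T_t^{A,\oU}f$, then
\[
\Delta_s(A)\,\cE_s(u)\leq 2\|f\|_s^s .
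\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:flow} to a smooth version of $|z|^s/s$. For $0<\e<1$ put
\[
k_\e(\rho):=\Big(\frac{\e+\rho^2}{1+\e\rho^2}\Big)^{s/2-1},
\qquad
F_\e(z):=\int_0^{|z|}\rho\,k_\e(\rho)\wrt\rho .
\]
Then $F_\e$ is smooth on $\CC$ and $DF_\e(z)=k_\e(|z|)z$. The function $k_\e$ is bounded, and
\[
\rho\,k_\e'(\rho)=(s-2)\,\sigma(\rho)\,k_\e(\rho),
\qquad\text{where}\quad
\sigma(\rho):=\frac{\rho^2}{\e+\rho^2}-\frac{\rho^2}{\e^{-1}+\rho^2}\in[0,1].
\]
In particular, $F_\e$ has bounded second derivatives.

At a given point $(x,t)$ write $u=|u|e^{i\theta}$, $\xi=e^{-i\theta}\nabla u$ and $\sigma=\sigma(|u|)$, with $\theta$ arbitrary if $u=0$. The chain rule gives
\begin{align*}
e^{-i\theta}\nabla[DF_\e(u)]
&=k_\e(|u|)\big(\xi+(s-2)\sigma\Re\xi\big)\\
&=k_\e(|u|)\Big((1-\sigma)\xi+\sigma\,\frac s2\big(\xi+(1-2/s)\bar\xi\big)\Big).
\end{align*}
By \eqref{eq:Delta}, and because $1-\sigma+\sigma s/2\geq1/2$, it follows that
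\[
\Re\sk{A\nabla u}{\nabla[DF_\e(u)]}\geq\tfrac12\Delta_s(A)\,k_\e(|u|)|\nabla u|^2 .
\]
Lemma \ref{l:flow}, with $\Phi(z_1,z_2)=F_\e(z_1)$ and $(B,\oV,g)=(A,\oU,0)$, now yields
\[
\Delta_s(A)\iint k_\e(|u|)|\nabla u|^2\leq2\int_\Omega\int_0^{|f|}\rho\,k_\e(\rho)\wrt\rho\wrt x .
\]
For $\rho>0$ the quotient $(\e+\rho^2)/(1+\e\rho^2)$ lies between $1$ and $\rho^2$. Hence $k_\e(\rho)\leq1+\rho^{s-2}$, while $k_\e(\rho)\to\rho^{s-2}$ as $\e\to0$. Since $f\in L^2\cap L^s$, the right-hand side tends to $(2/s)\|f\|_s^s$ by dominated convergence. Fatou's lemma on the left finishes the proof.
\end{proof}

\section{Level sets}\label{s:level}

In this section $\oU,\oV$ are compatible, $A,B\in\cA(\Omega)$, $f,g\in L^2(\Omega)$, and
\[
u=T_t^{A,\oU}f,\qquad v=T_t^{B,\oV}g .
\]
Only ordinary ellipticity is used. Fix numbers $0<\lambda\leq\lambda(A)$ and $\Lambda\geq\max\{\Lambda(A),\Lambda(B)\}$.

\subsection{A single level}

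\begin{lemma}\label{l:level}
With an implied constant depending only on $\lambda$ and $\Lambda$,
\[
\iint_{\{2<|v|<3\}}|\nabla u|^2
\lesssim
\big|\{|g|>1\}\big|+\iint_{\{|u|>1\}}|\nabla u|^2+\iint_{\{1<|v|<4\}}|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
Fix once and for all nonnegative radial functions $a,\eta\in C_c^\infty(\CC)$ such that
\begin{itemize}
\item $a(z)=|z|^2/2$ for $|z|\leq1$;
\item $\eta(z)=1$ for $2\leq|z|\leq3$, and $\eta$ is supported in $\{1<|z|<4\}$.
\end{itemize}
Put $b=\eta^2$. The function $\Phi(z_1,z_2)=a(z_1)b(z_2)$ satisfies the hypotheses of Lemma \ref{l:flow}, and $H_\Phi=H_1+H_2+H_3$, where
\begin{align*}
H_1&=b(v)\Re\sk{A\nabla u}{\nabla[Da(u)]},\\
H_2&=\Re\sk{A\nabla u}{Da(u)\nabla[b(v)]}+\Re\sk{B\nabla v}{Db(v)\nabla[a(u)]},\\
H_3&=a(u)\Re\sk{B\nabla v}{\nabla[Db(v)]}.
\end{align*}
Since $Da(z)=z$ on the closed unit disc, $\nabla[Da(u)]=\nabla u$ on $\{|u|\leq1\}$. Moreover, $Db=2\eta D\eta$, and $a,\eta$ are bounded together with their derivatives. So, with $\kappa$ an absolute multiple of $\Lambda$,
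\begin{align*}
H_1&\geq\lambda\,\eta(v)^2|\nabla u|^2-\kappa\,\one_{\{|u|>1\}}|\nabla u|^2,\\
|H_2|&\leq\kappa\,\eta(v)|\nabla u||\nabla v|
\leq\frac\lambda2\,\eta(v)^2|\nabla u|^2+\frac{\kappa^2}{2\lambda}\,\one_{\{1<|v|<4\}}|\nabla v|^2,\\
|H_3|&\leq\kappa\,\one_{\{1<|v|<4\}}|\nabla v|^2 .
\end{align*}
Together these give
\[
\frac\lambda2\,\eta(v)^2|\nabla u|^2
\leq H_\Phi+\kappa\,\one_{\{|u|>1\}}|\nabla u|^2
+\Big(\kappa+\frac{\kappa^2}{2\lambda}\Big)\one_{\{1<|v|<4\}}|\nabla v|^2 .
\]
Now integrate. By Lemma \ref{l:flow}, $\iint H_\Phi\leq\int_\Omega a(f)b(g)\lesssim|\{|g|>1\}|$.
\end{proof}

\subsection{Integration over the levels}

\begin{proposition}\label{p:weighted}
Let $p\in(2,\infty)$ and $s\in(1,\infty)$. With an implied constant depending only on $p,s,\lambda$ and $\Lambda$,
\[
\iint|v|^{s(1-2/p)}|\nabla u|^2\lesssim\|g\|_s^s+\cE_p(u)+\cE_s(v).
\]
\end{proposition}

\begin{proof}
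For $\tau>0$, apply Lemma \ref{l:level} to $\tau^{-1/p}f$ and $\tau^{-1/s}g$. By linearity of the semigroups,
\begin{multline*}
\tau^{-2/p}\iint_{\{2^s\tau<|v|^s<3^s\tau\}}|\nabla u|^2\\
\lesssim\big|\{|g|^s>\tau\}\big|
+\tau^{-2/p}\iint_{\{|u|^p>\tau\}}|\nabla u|^2
+\tau^{-2/s}\iint_{\{\tau<|v|^s<4^s\tau\}}|\nabla v|^2 .
\end{multline*}
Integrate over $\tau\in(0,\infty)$ and use Tonelli's theorem. The first term on the right gives $\|g\|_s^s$. In the other three terms the range of $\tau$ is empty where the relevant flow vanishes. Elsewhere the integrals in $\tau$ are, in order,
\begin{gather*}
\int_{(|v|/3)^s}^{(|v|/2)^s}\tau^{-2/p}\wrt\tau=c_{p,s}|v|^{s(1-2/p)},\\
\int_0^{|u|^p}\tau^{-2/p}\wrt\tau=\frac p{p-2}|u|^{p-2},
\qquad
\int_{(|v|/4)^s}^{|v|^s}\tau^{-2/s}\wrt\tau=c_s|v|^{s-2},
\end{gather*}
with $c_{p,s},c_s\in(0,\infty)$. The second one converges because $p>2$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

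Implied constants in this section have the dependence allowed for $K$. We may assume that $f,g,h$ are nonzero and, by homogeneity, that
\[
\|f\|_p^p=\Delta_p(A),\qquad\|g\|_q^q=\Delta_q(B),\qquad\|h\|_r^r=\Delta_r(C).
\]
Put $u=T_t^{A,\oU}f$, $v=T_t^{B,\oV}g$ and $w=T_t^{C,\oW}h$. We must show that $\iint|\nabla u||\nabla v||w|\lesssim1$. By \eqref{eq:Delta} and Proposition \ref{p:energy},
\begin{equation}\label{eq:normal}
\|f\|_p^p+\|g\|_q^q+\|h\|_r^r+\cE_p(u)+\cE_q(v)+\cE_r(w)\lesssim1 .
\end{equation}

Let
\[
M:=\max\{|u|^p,|v|^q,|w|^r\}.
\]
Where $M=0$ we have $w=0$. Where $M>0$ we have $|w|\leq M^{1/r}=M^{1/2-1/p}M^{1/2-1/q}$, and so
\[
2|\nabla u||\nabla v||w|\leq M^{1-2/p}|\nabla u|^2+M^{1-2/q}|\nabla v|^2 .
\]
The hypotheses are symmetric in $(A,\oU,p,f)$ and $(B,\oV,q,g)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\iint_{\{M>0\}}M^{1-2/p}|\nabla u|^2\lesssim1 .
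\end{equation}

\emph{Case $p\leq2$.} We have $M^{1-2/p}\leq|u|^{p-2}$ on $\{u\neq0\}$, and $\nabla u=0$ a.e. on $\{u=0\}$. So the integral in \eqref{eq:goal} is at most $\cE_p(u)$, and \eqref{eq:normal} applies.

\smallskip
\emph{Case $p>2$.} We have
\[
M^{1-2/p}\leq|u|^{p-2}+|v|^{q(1-2/p)}+|w|^{r(1-2/p)} .
\]
The first summand contributes $\cE_p(u)$. For the other two, apply Proposition \ref{p:weighted} to the pair $(u,v)$ with $s=q$, and to the pair $(u,w)$ with $s=r$. Every resulting term is bounded by \eqref{eq:normal}. This proves \eqref{eq:goal} and the theorem. \qed

\begin{remark}
The bilinear embedding of \cite{CD1,CD2}, for compatible $\oU,\oV$, follows in the same way. If $1/p+1/q=1$, take $M=\max\{|u|^p,|v|^q\}$. Then $\nabla u=0$ a.e. on $\{M=0\}$, and $1=M^{1/2-1/p}M^{1/2-1/q}$ elsewhere.
\end{remark}

\section{Proof of Proposition \ref{p:example}}\label{s:example}

We cut a disc along circles. The space of type (c) ignores the cuts, while the Neumann flow cannot cross them. The coefficients are those of Meyers' example \cite{M}.

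Let $\mathbb D\subset\R^2$ be the unit disc, with polar coordinates $(\rho,\theta)$. Fix $0<\alpha<\min\{1/2,1/r\}$ and put
\[
\Omega:=\bigcup_{k\geq0}\Omega_k,\qquad\Omega_k:=\{2^{-k-1}<\rho<2^{-k}\}.
\]
Let $\oW=H^1(\Omega)$, and let $\oU=\oV$ be of type (c) with $\Gamma=\partial\mathbb D$. Since $\mathbb D\setminus\Omega$ is a null set, $\oU$ is the space $H^1_0(\mathbb D)$, restricted to $\Omega$.

Let $C=I$, and let $A=B$ be the real symmetric matrix with eigenvalue $1$ in the radial direction and $\alpha^2$ in the angular direction. A real symmetric positive definite matrix satisfies $|\langle A\xi,\bar\xi\rangle|\leq\sk{A\xi}{\xi}$. By \eqref{eq:Delta}, all three matrices are therefore $s$-elliptic for every $s\in(1,\infty)$.

Choose a positive zero $j$ of the Bessel function $J_\alpha$ and set
\[
f=g:=J_\alpha(j\rho)\cos\theta .
\]
This function is bounded, is smooth away from the origin, and vanishes on $\partial\mathbb D$. The series for $J_\alpha$ shows that
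\[
|\nabla f|^2=j^2J_\alpha'(j\rho)^2\cos^2\theta+\rho^{-2}J_\alpha(j\rho)^2\sin^2\theta
\]
is comparable to $\rho^{2\alpha-2}$ near the origin. Hence $f\in H^1_0(\mathbb D)$. By Bessel's equation, for $\rho>0$,
\[
\operatorname{div}(A\nabla f)=f_{\rho\rho}+\rho^{-1}f_\rho+\alpha^2\rho^{-2}f_{\theta\theta}=-j^2f .
\]
Test this identity against a function in $C_c^\infty(\mathbb D)$ and apply Green's formula on $\{\delta<\rho<1\}$. The boundary term is $O(\delta^\alpha)$, so letting $\delta\to0$ shows that $f\in\mathcal D(L_{A,\oU})$ and $L_{A,\oU}f=j^2f$. Thus $T_t^{A,\oU}f=e^{-j^2t}f$.

Finally, let $h:=4^{\alpha k}$ on $\Omega_k$. Then $h$ is comparable to $\rho^{-2\alpha}$, so $h\in(L^r\cap L^2)(\Omega)$ by the choice of $\alpha$. Since $h$ is locally constant in $\Omega$, it belongs to $\oW$ and $L_{C,\oW}h=0$. Thus $T_t^{C,\oW}h=h$. The left-hand side of \eqref{eq:main} now equals
\[
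\frac1{2j^2}\int_\Omega|\nabla f|^2h .
\]
This is infinite, because the integrand is comparable to $\rho^{-2}$ near the origin. \qed

\begin{thebibliography}{99}

\bibitem{BG} D. L. Burkholder and R. F. Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. \textbf{124} (1970), 249--304.

\bibitem{CD1} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. \textbf{22} (2020), 3175--3221.

\bibitem{CD2} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{Bilinear embedding for divergence-form operators with complex coefficients on irregular domains}, Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:1905.01374.

\bibitem{CDKS} A. Carbonaro, O. Dragi\v{c}evi\'c, V. Kova\v{c} and K. A. \v{S}kreb, \emph{Trilinear embedding for divergence-form operators with complex coefficients}, Adv. Math. \textbf{431} (2023); arXiv:2101.11694.

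\bibitem{CM} A. Cialdea and V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. \textbf{84} (2005), 1067--1100.

\bibitem{DP} M. Dindo\v{s} and J. Pipher, \emph{Regularity theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem}, Adv. Math. \textbf{341} (2019), 255--298.

\bibitem{E} M. Egert, \emph{On $p$-elliptic divergence form operators and holomorphic semigroups}, J. Evol. Equ. \textbf{20} (2020), 705--724.

\bibitem{EHRT} A. F. M. ter Elst, R. Haller-Dintelmann, J. Rehberg and P. Tolksdorf, \emph{On the $L^p$-theory for second-order elliptic operators in divergence form with complex coefficients}, arXiv:1903.06692.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

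\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KS} V. Kova\v{c} and K. A. \v{S}kreb, \emph{Bellman functions and $L^p$ estimates for paraproducts}, Probab. Math. Statist. \textbf{38} (2018), 459--479.

\bibitem{M} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{MP} L. L. Morelato and A. Poggio, \emph{Bilinear embedding for divergence-form operators with first-order terms and negative potentials}, arXiv:2605.14699.

\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, Algebra i Analiz \textbf{8} (1996), no. 5, 32--162.

\bibitem{NV} F. Nazarov and A. Volberg, \emph{Heat extension of the Beurling operator and estimates for its norm}, Algebra i Analiz \textbf{15} (2003), no. 4, 142--158.

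\bibitem{O} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{PV} S. Petermichl and A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. \textbf{112} (2002), 281--305.

\bibitem{P} A. Poggio, \emph{Bilinear embedding for divergence-form operators with negative potentials}, arXiv:2510.05714.

\end{thebibliography}

\end{document}
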